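\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Natural New Inflation with a Waterfall\\
Biased by Supersymmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
New inflation based on an $R$ symmetry relates the gravitino mass to the amplitude of density fluctuations. With one inflaton superfield and couplings of order one, the measured spectral index now requires a gravitino mass of about $10^9$ GeV or more. We show that one additional superfield gives $n_s\simeq0.97$ together with a gravitino mass of order $1$--$100$ TeV. The superpotential is the most general one allowed by the symmetries, and it contains no constant term and no new scale. Inflation ends in a slow waterfall. The supersymmetry breaking that cancels the cosmological constant automatically biases this waterfall by a suitable amount, so that it produces neither defects nor large fluctuations.
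\end{abstract}

\section{Introduction}

An $R$ symmetry explains why the superpotential of supergravity, and hence the gravitino mass, is small in Planck units. The symmetry must be broken in our vacuum, and the field that breaks it can serve as an inflaton \cite{KMY}. Izawa and Yanagida \cite{IY} studied the model
\begin{equation}
 W=v^2\phi-\frac{g}{p+1}\phi^{p+1},\qquad
 K=|\phi|^2+\frac{k}{4}|\phi|^4+\cdots,
 \label{OLD}
\end{equation}
in which one scale $v$ controls both the density fluctuations and the gravitino mass $m_{3/2}$. For $p=4$ and $g$ of order one, they found that the observed amplitude corresponds to $m_{3/2}$ near the weak scale.

This result has not survived the measurement of the spectral index. Microwave background data give $n_s=0.9682\pm0.0032$, or $0.9728\pm0.0029$ when baryon acoustic oscillations are included \cite{Bal}. For $g$ of order one, the model Eq.(\ref{OLD}) has $n_s\le0.96$ if $p\le5$, and $m_{3/2}\gtrsim10^9$ GeV if $p\ge6$ \cite{IISY,HIY}. The lower bound $m_{3/2}\gtrsim100$ TeV of Ref.\cite{HIY} is reached only for $g\simeq2000$ with $p=5$, which is now disfavored. The case $p=4$ can be rescued by a constant of size $10^{-20}$--$10^{-19}$ in $W$, whose value then has to be chosen to fit $n_s$ \cite{Tak}.\footnote{Ref.\cite{Tak} suggests the supersymmetry-breaking sector as a source of this constant. Radiative corrections can also raise $n_s$ in $B-L$ new inflation \cite{NT}, where the inflaton sector bounds the gravitino mass but does not generate it.}

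In this paper, we recover a light gravitino with the measured spectral index and without such a constant. We add a superfield $\chi$ that ends inflation while the inflaton potential is still quadratic. For each integer $n\ge4$ of order one we obtain a model with
\begin{equation}
 n_s\simeq1-2k,\qquad
 m_{3/2}\sim\left[(1-n_s)\sqrt{A_s}\,\right]^{\frac{3n}{n+1}}
\end{equation}
in Planck units, where $A_s$ is the power of the curvature perturbation. Unit couplings give $m_{3/2}\simeq80$ TeV for $n=4$, decreasing to $3$ TeV for $n=8$. This is about four orders of magnitude or more below the viable single-field models.

Ending a quadratic hilltop by a second field is the inverted hybrid mechanism of Lyth and Stewart \cite{LS}, who also used an $F$ term containing $\phi^2\chi^2$. Other supergravity models of this type are found in Refs.\cite{NS,AACI}. A waterfall field with a mass of the Hubble scale ordinarily produces defects and a large peak in the spectrum \cite{RSG}, and a small linear term is known to remove them \cite{BLKF}. The new point here is that the linear term is not a free input. It comes from the supersymmetry-breaking $F$ term, and the vanishing of the cosmological constant places it in the required range for every $n$.\footnote{For a linear term of the inflaton itself induced by supersymmetry breaking, see Ref.\cite{BCD}.}

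\section{The model}

We use units in which $M\simeq2.4\times10^{18}$ GeV is one. As in Ref.\cite{IY}, there are two small scales: a condensate $v^2$ that drives inflation, and a scale $\Lambda^2\ll v^2$ that breaks supersymmetry through a superfield $Z$. We treat them as backgrounds that appear with non-negative integer powers.

We assume that the scalar $Z$ is held at the origin by a mass much larger than the Hubble parameter $H$. It may then be described by a superfield with $Z^2=0$, and the scalar potential is the usual one evaluated at $Z=0$ \cite{KS}.\footnote{Dynamical models \cite{IYIT} give $Z$ a mass of order $\Lambda$ up to couplings. We shall find $\Lambda/H\gtrsim10^4$ approximately.}

Let us impose a $U(1)_R\times Z_3$ symmetry with the following charges, where the $R$ charges are in units of $2/(3n)$:
\begin{equation}
\begin{array}{c|ccccc|c}
 & \phi & \chi & Z & v^2 & \Lambda^2 & W\\ \hline
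 U(1)_R & n-2 & 3 & -3 & 2n+2 & 3n+3 & 3n\\
 Z_3 & 1 & 0 & 0 & -1 & 0 & 0
\end{array}
\end{equation}
The $Z_3$ selection rule follows from $U(1)_R$ unless $n\equiv2$ mod 3. A monomial $(v^2)^\alpha(\Lambda^2)^\beta\phi^i\chi^jZ^l$ with $l=0,1$ may appear in $W$ if
\begin{equation}
 (2n+2)\alpha+(3n+3)\beta+(n-2)i+3j=3n+3l,\qquad i\equiv\alpha \pmod 3.
\end{equation}
For $\beta>0$ the only solution is $\Lambda^2Z$. For $\beta=0$ we need $\alpha\le1$. The case $\alpha=1$ gives $(i,j)=(1,l)$. The case $\alpha=0$ gives $(0,n+l)$, $(3,2+l)$ and, if $n\le4+l$, $(6,4-n+l)$. The most general superpotential is therefore
\begin{align}
 W&=W_0+Z\,(\Lambda^2-\lambda v^2\phi\chi+\cdots),\label{W}\\
 W_0&=v^2\phi-g\phi^3\chi^2+h\chi^n-g_0\,\delta_{n4}\,\phi^6 .
\end{align}
The ellipsis stands for $\phi^3\chi^3$, $\chi^{n+1}$ and, if $n\le5$, $\phi^6\chi^{5-n}$. No coupling needs to be small. Phase rotations make $v^2$, $\Lambda^2$, $g$ and $h$ positive.

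A K\"ahler transformation removes the holomorphic terms of $K$, such as $Z\chi$. Holomorphic field redefinitions remove the non-canonical terms linear in a conjugate field, such as $|\phi|^2Z\chi$. These operations respect the symmetry and only shift the couplings in Eq.(\ref{W}). The products $\phi^2$, $\phi\chi$, $\chi^2$, $\phi Z$ and $\chi Z$ have distinct charges, so the remaining quartic terms are their absolute squares. We write
\begin{equation}
 K=|\phi|^2+|\chi|^2+|Z|^2+\frac k4|\phi|^4+(1-c)|\phi|^2|\chi|^2+\cdots
\end{equation}
and take $0<k\ll1$, with $c$ of order one in the range $0<c\le3/2$. The minimal K\"ahler potential has $k=0$ and $c=1$.

Let us find the vacua with $|\phi|,|\chi|\ll1$, first without the $g_0$ term. The condition $\partial W_0/\partial\phi=0$ requires $\phi\chi\neq0$. In terms of $T=g\phi^3\chi^2$, the two stationarity conditions read
\begin{equation}
 v^2\phi=3T,\qquad nh\chi^n=2T.
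\end{equation}
They give $W_0=2(n+1)T/n$ and $\chi^2=v^6/(27gT^2)$, so that $|T|^{n+1}=(nh/2)(v^3/\sqrt{27g})^n$. All these vacua have the same gravitino mass,
\begin{equation}
 m_{3/2}\simeq|\langle W_0\rangle|
 =\frac{2(n+1)}{n}\left(\frac{nh}{2}\right)^{\frac1{n+1}}
 \left(\frac{v^3}{\sqrt{27g}}\right)^{\frac n{n+1}} .
 \label{GRA}
\end{equation}
The fields are small, with $\langle\phi\rangle\sim v^{(n-2)/(n+1)}$ and $\langle\chi\rangle\sim v^{3/(n+1)}$. The Hessian of $W_0$ with respect to $\ln\phi$ and $\ln\chi$ has entries of order $T$ and determinant $-12(n+1)T^2$. Both supersymmetric masses are thus at least of order $m_{3/2}/\max(|\phi|^2,|\chi|^2)\gg m_{3/2}$. Hence the vacua remain local minima when supergravity and supersymmetry breaking are included.

For $n=4$ with general $g_0$, the equation for $\chi$ gives $\chi^2=g\phi^3/(2h)$ or $\chi=0$. Then $W_0=v^2\phi-G\phi^6$, with $G=g_0+g^2/(4h)$ or $G=g_0$ respectively, and
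\begin{equation}
 m_{3/2}\simeq\frac56\,v^2\left(\frac{v^2}{6|G|}\right)^{1/5}.
 \label{GRA4}
\end{equation}
This is Eq.(\ref{GRA}) with $g^2/(4h)$ replaced by $|G|$ under a fifth root. We therefore set $g_0=0$ when quoting numbers.

The vacuum energy is $\Lambda^4-3m_{3/2}^2$, up to corrections suppressed by the small field values. Following Ref.\cite{IY}, we tune it to zero:
\begin{equation}
 \Lambda^2\simeq\sqrt3\,m_{3/2}\sim v^{\frac{3n}{n+1}}.
 \label{VCC}
\end{equation}
For every fixed $n\ge4$ this implies
\begin{equation}
 v^3\ll\Lambda^2\ll v^2.
 \label{WIN}
\end{equation}
We shall see that inflation needs precisely these two inequalities.

\section{Inflationary Dynamics}

Inflation takes place at $\phi,\chi=O(v)$. In this region $W=v^2\phi+O(v^4)$ at $Z=0$, and the derivatives $D_iW=\partial_iW+W\partial_iK$ are
\begin{align}
 D_\phi W&=v^2(1+|\phi|^2)-3g\phi^2\chi^2+O(v^5),\nonumber\\
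 D_\chi W&=nh\chi^{n-1}+O(v^4),\\
 D_ZW&=\Lambda^2-\lambda v^2\phi\chi+O(v^5).\nonumber
\end{align}
The inverse metric has $K^{\phi\bar\phi}=1-k|\phi|^2-(1-c)|\chi|^2+O(v^3)$, $K^{\phi\bar\chi}=O(v^2)$ and $K^{\phi\bar Z},K^{\chi\bar Z}=O(v^3)$. Substitution into $V=e^K(K^{i\bar j}D_iW\overline{D_jW}-3|W|^2)$ yields
\begin{align}
 V={}&v^4+\Lambda^4-kv^4|\phi|^2+cv^4|\chi|^2-6gv^2\,{\rm Re}(\phi^2\chi^2)\nonumber\\
 &+16h^2\delta_{n4}|\chi|^6-2\Lambda^2v^2\,{\rm Re}(\lambda\phi\chi)+O(v^7).
 \label{POT}
\end{align}
We have absorbed shifts of order $\Lambda^4/v^4$ into $k$ and $c$. The last displayed term is the only one odd in $\chi$. It is of order $\Lambda^2v^4$, so it dominates the remainder by Eq.(\ref{WIN}). Loops of $\phi$ and $\chi$, whose masses are $O(v^2)$, contribute only $O(v^8\ln v)$ after renormalization.

The potential has no term proportional to $v^2\phi^4$, which is the origin of the small spectral index of Eq.(\ref{OLD}) with $p=4$.

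Let us put $\phi=e^{i\theta}\varphi/\sqrt2$ and $\chi=e^{-i\theta}(\sigma+i\tau)/\sqrt2$, and define
\begin{equation}
 \varphi_c=v\sqrt{\frac{c}{3g}},\qquad
 x=\frac{\varphi}{\varphi_c},\qquad y=\frac{\sigma}{\varphi_c},\qquad
 \kappa-i\kappa'=\frac{\lambda\Lambda^2}{v^2}.
 \label{DEF}
\end{equation}
Apart from the constant $\Lambda^4$ and the sextic term, we get
\begin{equation}
 \frac{V}{v^4}=1-\frac k2\varphi^2+\frac c2(1-x^2)\sigma^2
 +\frac c2(1+x^2)\tau^2-\varphi(\kappa\sigma+\kappa'\tau).
\end{equation}
The angle $\theta$ has dropped out, so its initial value is immaterial and its conjugate charge is diluted by the expansion. The field $\tau$ is stable and of order $\kappa'$. It affects $x$ and $y$ only at order $\kappa'^2$. We assume a generic phase of $\lambda$ and choose the sign of $\sigma$ so that $\kappa>0$. Then Eq.(\ref{WIN}) means $v\ll\kappa\ll1$.

The Hubble parameter is $H\simeq v^2/\sqrt3$. With a dot denoting the derivative with respect to the $e$-fold time $t$, the equations of motion are
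\begin{align}
 \ddot x+3\dot x&=3kx+3cxy^2+3\kappa y,\label{EX}\\
 \ddot y+3\dot y&=3c(x^2-1)y+3\kappa x-by^5,\label{EY}
\end{align}
where $b=(2ch/g)^2\delta_{n4}$. We suppose that the fields start near the origin, as in Ref.\cite{IY}, and set $t=0$ when $x=1$. We consider $\kappa,|\kappa'|<k$. The evolution has three stages.

\medskip\noindent
$(i)$ For $x<1$ with $c(1-x^2)^2\gg k$, the fields $\sigma$ and $\tau$ follow their minima
\begin{equation}
 \sigma=\frac{\kappa\varphi}{c(1-x^2)},\qquad \tau=\frac{\kappa'\varphi}{c(1+x^2)} .
\end{equation}
The inflaton then moves in the potential
\begin{equation}
 \frac{V_{\rm eff}}{v^4}=1-\frac{\varphi^2}{2}
 \left[k+\frac{\kappa^2}{c(1-x^2)}+\frac{\kappa'^2}{c(1+x^2)}\right],
 \label{VEFF}
\end{equation}
so that $x\simeq e^{kt}$.

\medskip\noindent
$(ii)$ Near $x=1$ both fields roll slowly, and Eq.(\ref{EY}) becomes $\dot y=2ckt\,y+\kappa$. The solution that matches stage $(i)$ is
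\begin{equation}
 y=\kappa\,e^{ckt^2}\int_{-\infty}^te^{-cks^2}ds
 \;\longrightarrow\;\kappa\sqrt{\frac{\pi}{ck}}\;e^{ckt^2}.
 \label{GROW}
\end{equation}
It reaches order one after
\begin{equation}
 \Delta N\simeq\sqrt{\frac{L}{ck}},\qquad
 L=\ln\left(\frac1\kappa\sqrt{\frac{ck}{\pi}}\right).
 \label{DN}
\end{equation}

This estimate neglects $\ddot y$ and the back-reaction on $x$, both of which grow during the stage. Let us show that they cannot prolong it appreciably, taking first $b=0$. Let $\tilde k\simeq k$ be the positive root of $\tilde k^2+3\tilde k=3k$. At $t=0$ we have $y,\dot y>0$ and $\dot x\ge\tilde k$. The right-hand sides of Eqs.(\ref{EX}) and (\ref{EY}) then stay positive, both fields increase, and $x\ge e^{\tilde kt}$. Put $a=c\tilde k$, $u=t-1/3$ and
\begin{equation}
 Y=\kappa\,e^{au^2}\int_0^ue^{-as^2}ds\qquad(u\ge0).
\end{equation}
Differentiation gives
\begin{equation}
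 \ddot Y+3\dot Y=(6at+4a^2u^2)Y+(3+2au)\kappa\le3c(x^2-1)Y+3\kappa x,
\end{equation}
where we used $x^2-1\ge2\tilde kt+2\tilde k^2t^2$, $x\ge1+\tilde kt$ and $c\le3/2$. Thus $D=y-Y$ and $P=\dot D+3D$ satisfy
\begin{equation}
 \dot D=P-3D,\qquad \dot P\ge3c(x^2-1)D.
\end{equation}
Both are positive at $u=0$, because $\dot y+3y$ has grown at a rate of at least $3\kappa$ since $t=0$. They therefore remain positive, and $y\ge Y$. Hence $y=1$ is reached no later than about $1/3+\sqrt{(L+\ln2)/(ck)}$. For the parameters used below, this exceeds Eq.(\ref{DN}) by about two $e$-folds.

\medskip\noindent
$(iii)$ After $y=1$, the product $w=xy\ge1$ obeys
\begin{equation}
 \ddot w+3\dot w\ge3cw(x^2+y^2-1)\ge3cw^2
\end{equation}
for $b=0$. It diverges within a time of order one that depends only on $c$. The fields then leave the region of Eq.(\ref{POT}), and inflation ends.

For $n=4$, the term $by^5$ is negligible until $y$ approaches the valley $by^4=3c(x^2-1)$, which happens at $y$ of order one. Along the valley the force in Eq.(\ref{EX}) is $3c\sqrt{3c/b}\;x\sqrt{x^2-1}$. This grows as $x^2$ and again ends inflation in a time of order one.

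\medskip
We thus take Eq.(\ref{DN}) as the duration of the waterfall, with an uncertainty of a few $e$-folds. The pivot scale $0.05\ {\rm Mpc}^{-1}$ leaves the horizon
\begin{equation}
 N\simeq61.5+\frac23\ln v+\frac13\ln T_R
\end{equation}
$e$-folds before the end of inflation, if the expansion is matter-like until reheating at the temperature $T_R$ \cite{Pl}. For $v\simeq3\times10^{-6}$ and $T_R=10^3$--$10^9$ GeV we have $N=41$--$46$. We shall find $\Delta N=12$--$20$. The pivot scale therefore exits during stage $(i)$, at
\begin{equation}
 x_N=e^{-k(N-\Delta N)}.
 \label{XN}
\end{equation}

\section{The Density Fluctuations and Gravitino Mass}

The curvature perturbation is the fluctuation of the $e$-fold number \cite{SS}. The inflaton fluctuation $\delta\varphi=H/2\pi$ gives
\begin{equation}
 \sqrt{A_s}\simeq\frac{H}{2\pi kx_N\varphi_c}=\frac{v}{2\pi kx_N}\sqrt{\frac gc}.
 \label{AMP}
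\end{equation}
The tensor-to-scalar ratio $8k^2x_N^2\varphi_c^2$ is negligible. The spectral index is $1+2V_{\rm eff}''/V_{\rm eff}$, that is,
\begin{equation}
 n_s\simeq1-2k-\frac{2\kappa^2}{c}\frac{1+3x_N^2}{(1-x_N^2)^3}
 -\frac{2\kappa'^2}{c}\frac{1-3x_N^2}{(1+x_N^2)^3}.
 \label{NS}
\end{equation}
The last two terms are small owing to the upper inequality in Eq.(\ref{WIN}).

We must also control the fluctuations of $\sigma$, which is light around $t=0$. A mode leaving the horizon at a time $t$ in this period has $\delta y=H/(2\pi\varphi_c)$. By Eq.(\ref{GROW}), it changes the amplitude of the growing solution by the fraction
\begin{equation}
 \delta\ln y=\frac{H}{2\pi\kappa\varphi_c}\sqrt{\frac{ck}{\pi}}\;e^{-ckt^2}.
 \label{DY}
\end{equation}
Adding the modes in quadrature, we obtain a total relative dispersion
\begin{equation}
 \Sigma=\frac{H}{2\pi\kappa\varphi_c}\left(\frac{ck}{2\pi}\right)^{1/4}.
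\end{equation}
Since $\delta L=-\delta\ln y$ in Eq.(\ref{DN}), the resulting curvature spectrum peaks near $t=0$ with a height of order
\begin{equation}
 {\cal P}_\sigma\simeq\frac{1}{4\pi L}\left(\frac{H}{2\pi\kappa\varphi_c}\right)^2
 =\frac{k^2x_N^2}{4\pi L\kappa^2}\,A_s .
 \label{PEAK}
\end{equation}
Both quantities are controlled by
\begin{equation}
 \frac{H}{\kappa\varphi_c}=\frac{\sqrt{g/c}}{|{\rm Re}\,\lambda|}\,\frac{v^3}{\Lambda^2},
\end{equation}
which is small owing to the lower inequality in Eq.(\ref{WIN}). Thus $\Sigma\ll1$. The field $\sigma$ falls in the same direction throughout the observable universe, and the waterfall creates no walls.

A mode of $\sigma$ that exits in stage $(i)$ decays outside the horizon at the rate
\begin{equation}
 {\rm Re}\left[\frac32-\sqrt{\frac94-3c(1-x^2)}\right]\ge c(1-x^2).
\end{equation}
Its contribution at the pivot scale is therefore at most of order ${\cal P}_\sigma e^{-2J}$, where
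\begin{equation}
 J=c\int_{-(N-\Delta N)}^0(1-e^{2kt})\,dt
 =c\left[N-\Delta N-\frac{1-x_N^2}{2k}\right].
\end{equation}

Eliminating $v$ between Eqs.(\ref{GRA}) and (\ref{AMP}), we arrive at our main result:
\begin{equation}
 m_{3/2}\simeq\frac{2(n+1)}{n}\left(\frac{nh}{2}\right)^{\frac1{n+1}}
 g^{-\frac{2n}{n+1}}
 \left(2\pi kx_N\sqrt{\frac{cA_s}{3}}\right)^{\frac{3n}{n+1}},
 \qquad 2k\simeq1-n_s .
 \label{MAIN}
\end{equation}
The waterfall and the reheating history enter only through $x_N$. An error of one $e$-fold in $N-\Delta N$ changes $m_{3/2}$ by about $4\%$, so the accuracy of Eq.(\ref{DN}) is sufficient.

Let us take $A_s=2.1\times10^{-9}$ \cite{Pl}, $k=0.015$, $N=44$ and $c=g=h=\lambda=1$. Then Eq.(\ref{AMP}) gives $v=4.3\times10^{-6}x_N$. The following values solve Eqs.(\ref{GRA}), (\ref{VCC}), (\ref{DEF}), (\ref{DN}) and (\ref{XN}), as may be checked by substitution:
\begin{center}
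\begin{tabular}{c|cccccc}
 $n$ & $\kappa$ & $\Delta N$ & $x_N$ & $n_s$ & ${\cal P}_\sigma/A_s$ & $m_{3/2}$ (TeV)\\ \hline
 4 & $7.8\times10^{-3}$ & 12 & 0.62 & 0.969 & 0.05 & 79\\
 5 & $2.1\times10^{-3}$ & 15 & 0.65 & 0.970 & 0.5 & 23\\
 6 & $7.9\times10^{-4}$ & 17 & 0.67 & 0.970 & 3 & 9\\
 7 & $3.8\times10^{-4}$ & 19 & 0.68 & 0.970 & 10 & 5\\
 8 & $2.2\times10^{-4}$ & 20 & 0.69 & 0.970 & 30 & 3
\end{tabular}
\end{center}
In every row $\kappa<k$ and $k/[c(1-x_N^2)^2]<0.06$, as assumed. We also have $\Sigma<10^{-3}$ and ${\cal P}_\sigma<10^{-7}$, far below the level at which black holes form. Finally $J>7$, so $\sigma$ contributes a fraction below $10^{-4}$ to $A_s$.

Let us compare this with the single-field model Eq.(\ref{OLD}), whose spectral index is \cite{HIY}
\begin{equation}
 1-n_s=2k\left[1+\frac{p-1}{(1+(p-1)k)e^{(p-2)kN}-1}\right].
\end{equation}
Using $1+(p-1)k\le e^{(p-1)k}$, we find for every $k>0$
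\begin{equation}
 1-n_s\ge\frac{2}{(p-2)N+p-1}\,\min_{z>0}\;z\left(1+\frac{p-1}{e^z-1}\right).
\end{equation}
\noindent
({\it a}) For $p=4$ and $p=5$, the minimum exceeds $2.7$ and $3.2$ respectively. A coupling of order one implies $N\le52$, so $n_s<0.95$ and $n_s<0.96$. The latter is at least $2.5$ and $4.4$ standard deviations below the two values of Ref.\cite{Bal}.

\noindent
({\it b}) For $p=6$, Ref.\cite{HIY} obtains $m_{3/2}\simeq1.1\times10^9\,g^{-5/9}$ GeV at $k=0.01$ and $N=50$, and the mass increases with $p$.

Thus the range of $n_s$ and $m_{3/2}$ in the table is not accessible to Eq.(\ref{OLD}) with a coupling of order one.

\section{Conclusion}

We have obtained a relation between the density fluctuations and the gravitino mass that agrees with the present spectral index and gives a gravitino in the TeV to $100$ TeV range. It holds for a whole sequence of $R$ charges, whereas the relation of Ref.\cite{IY} gave a light gravitino essentially for $p=4$ alone. The spectrum on large scales is very nearly a pure power law. Differentiating Eq.(\ref{NS}) with $\dot x=kx$, we find a running of magnitude below $10^{-4}$ for the parameters of the table. The tensor-to-scalar ratio is of order $10^{-15}$.

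The simplest case is $n=4$, for which $U(1)_R$ alone fixes the superpotential. Unit couplings give $v\simeq6.5\times10^{12}$ GeV and $H\simeq10^7$ GeV. In the vacuum the inflaton mass is $5v^2/|\langle\phi\rangle|\simeq2\times10^{10}$ GeV, and $\chi$ is about a hundred times heavier. Up to the weak variation of $x_N$,
\begin{equation}
 m_{3/2}\simeq80\ {\rm TeV}\times c^{6/5}g^{-8/5}h^{1/5}.
\end{equation}
This is about $14$ TeV for $g=3$ and $2$ TeV for $g=10$. As in Ref.\cite{IY}, the unknown couplings limit the prediction to an order of magnitude or so.

Three assumptions are shared with the single-field model. The cosmological constant is tuned. The fields are assumed to start near the origin. The coupling $k$ must be of order $10^{-2}$, so the spectral index is fitted rather than predicted.

Let us finally comment on the period after inflation. Walls between vacua related by the discrete $R$ symmetry would be hard to remove \cite{DTY}, so one may ask whether the oscillating fields can pass from one vacuum to another. For $n=4$ and $g_0=0$, put $\xi=2h\chi^2/(g\phi^3)$. The leading potential is
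\begin{equation}
 V=\left|v^2-\frac{3g^2}{2h}\phi^5\xi\right|^2+\frac{2g^3}{h}|\phi|^9|\xi||1-\xi|^2 .
\end{equation}
The condition $V<v^4$ requires ${\rm Re}(\phi^5\xi)>0$. If the set of real negative $\xi$ is removed, this region splits into ten components with one vacuum each. On that set,
\begin{equation}
 V-v^4\ge-\frac{3g^2}{h}v^2|\xi||\phi|^5+\frac{2g^3}{h}|\xi|(1+|\xi|)^2|\phi|^9
 \ge-0.2\,\frac{g^{3/4}}{h}\,v^{9/2},
\end{equation}
where the minimum lies at $|\xi|=2/3$. For unit couplings the barrier is thus within $4\times10^{-4}v^4$ of the initial energy. Hubble friction in the first oscillation removes $3H\int|\partial_0\varphi|\,|d\varphi|\sim|\langle\phi\rangle|v^4\sim10^{-2}v^4$, where $\partial_0$ is the derivative in cosmic time. The homogeneous fields are then confined to one vacuum, as in the single-field model.

We have not established this confinement for $n\ge5$ or for sizable $g_0$. Nor have we studied inhomogeneous preheating or gravitino production in inflaton decay. These questions do not enter the derivation of Eq.(\ref{MAIN}) except through $N$, but they may restrict the allowed values of $n$ and of the couplings.

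\end{document}
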